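\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Spec}{Spec}
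\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Generic root counts and initial families]{Generic root counts, initial families\\ and the tropically flat locus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T90, 14M25, 14C17}
\keywords{tropical geometry, root counts, Bernstein's second theorem, tropical flatness.}

\begin{abstract}
Helminck and Ren expressed the generic root count of an intersection of families $X_1,\dots,X_k$ of subschemes of a torus as a tropical intersection number. They assume that the $X_i$ are generically Cohen--Macaulay and tropically flat over a parameter at which the tropical prevariety is bounded. We replace these sufficient conditions by a necessary and sufficient one. It extends Bernstein's second theorem to flat families of any codimension and to intersections of any dimension, where it amounts to the equality of two real numbers, the densities of two tropical fans.
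We deduce an exact formula for the difference between the generic root count and the tropical intersection number of the fibers, and show that boundedness is the weakest possible hypothesis on the tropicalizations. We also determine the tropically flat locus of a flat family: it is the complement of a hypersurface.
\end{abstract}

\maketitle

\section{Introduction}

Take the following system over the complex Puiseux series, in variables $x,y$ and with one parameter $a$:
\begin{equation}\label{eq:intro}
1+x+y+axy=0\qquad\text{and}\qquad 2+x+xy=0.
\end{equation}
It has two solutions in the torus unless $a=1$, and the two tropical curves have intersection number $2$ for every $a$. The curves never meet in a bounded set, since both contain $(0,\lambda)$ for all large $\lambda$, and the first Newton polygon shrinks at $a=0$. Neither fact affects the count. What matters is that the initial forms $x+axy$ and $x+xy$ have a common zero exactly when $a=1$. For hypersurfaces, this principle is \emph{Bernstein's second theorem} \cite[Theorem B]{Ber75}.

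In \cite{HR22}, Helminck and Ren study intersections $X=X_1\cap\dots\cap X_k$ of families $X_i\subseteq T\times Y$ of arbitrary codimension, where $T$ is an $n$-dimensional torus and $Y$ is an integral parameter space with generic point $\eta$. The \emph{generic root count} $\ell_{X,\eta}$ is the length of the generic fiber. Their main result \cite[Theorem 4.5]{HR22} states that $\ell_{X,\eta}=\prod_i\trop(X_{i,P})$ for generically pure families of complementary dimension, provided that
\begin{enumerate}
\item the $X_i$ are generically Cohen--Macaulay,
\item the $X_i$ are \emph{tropically flat} over the point $P$ of the Berkovich space $Y^\an$,
\item the tropical prevariety $\bigcap_i\trop(X_{i,P})$ is bounded.
\end{enumerate}
They also prove that (2) holds on a dense open subset of $Y^\an$ \cite[Theorem~3.21]{HR22}. System~\eqref{eq:intro} violates (3) at every parameter, so the conditions are far from necessary. We address two questions, the first of which is the first key question of \cite{HR22}.

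\begin{description}
\item[Question 1] Exactly when does the tropical intersection number of the fibers over $P$ compute the generic root count?
\item[Question 2] Exactly where is a family tropically flat?
\end{description}

\subsection{Bernstein's second theorem for families}
For $w\in\ZZ^n$, let $X_i^w$ be the \emph{initial family} of $X_i$, obtained by giving the variables weight $w$ and the parameters weight zero, and let $X_{i,P}^w$ be its fiber over $P$. Only finitely many initial families occur, and they can be computed with Gr\"obner bases.

We do not assume complementary dimensions. Let $d\geq0$ be the expected dimension of $X_P$. Let $Z_P$ be the sum of the $d$-dimensional components of $X_P$, taken with their intersection multiplicities. Write $\trop_0$ for tropicalization with respect to the trivial valuation, and $\Pi_P$ for the stable intersection of the fans $\trop_0(X_{i,P})$. The \emph{density} $\Theta$ of a tropical fan is its weighted volume inside the unit ball, suitably normalized (Definition~\ref{def:density}).

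\begin{introtheorem}\label{thm:A}
Let the $X_i$ be irreducible and flat over $Y$, with $\Pi_\eta\neq0$. For every $P\in Y$ we have $\Theta(\trop_0 Z_P)\leq\Theta(\Pi_\eta)$, and the following are equivalent:
\begin{enumerate}
\item $\trop_0(Z_P)=\Pi_\eta$;
\item $\Theta(\trop_0Z_P)=\Theta(\Pi_\eta)$;
\item $\dim\bigcap_iX_{i,P}^w\leq d$ for all $w\neq0$.
\end{enumerate}
They imply $\trop_0(Z_\eta)=\Pi_P=\Pi_\eta$. The set of $P$ at which they fail is closed, and it is empty, all of $Y$, or of pure codimension one.
\end{introtheorem}

For $d=0$, the density counts points and (3) says that no initial system has a solution. The parameter space may be singular and the characteristic is arbitrary. Theorem~\ref{thm:main} gives the criterion for reducible $X_i$ and for $\Pi_\eta=0$ as well. It leads to the following answer to Question~1, see Theorem~\ref{thm:count}.

\begin{introtheorem}\label{thm:B}
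Let the $X_i$ be generically pure of complementary dimension, with $X$ generically finite. If the $X_i$ are flat over $P\in Y^\an$, then
\[
\ell_{X,\eta}=\prod_{i=1}^k\trop(X_{i,P})+\beta_P-\delta+\chi .
\]
Here $\beta_P\geq0$ counts the stable intersection points that escape on the way to $P$, the integer $\delta\geq0$ counts the generic roots at infinity, and $\chi\geq0$ measures the failure of the Cohen--Macaulay property. Each of the three has an explicit necessary and sufficient vanishing criterion.
\end{introtheorem}

The hypotheses of Helminck and Ren make all three terms vanish (Corollary~\ref{cor:HR}). Ordinary flatness over $P$ is not among their hypotheses, but an assumption of this kind is needed in their theorem too (Example~\ref{ex:nonflat}). Our criteria for $\delta=0$ and $\chi=0$ do not use it.

One might hope to read off $\delta$ from the tropical varieties $\trop(X_{i,P})$. This is impossible: Corollary~\ref{cor:sharp} shows that an unbounded prevariety always allows roots to be lost without changing any tropicalization.

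\subsection{Tropical flatness as a numerical condition}
A projective family over an integral base is flat exactly when its Hilbert polynomial is constant. Our answer to Question~2, proved as Theorem~\ref{thm:flat}, has the same shape.

\begin{introtheorem}\label{thm:C}
A flat and generically pure family $X$ is tropically flat over $P\in Y^\an$ if and only if $\Theta(\trop_0X_P)=\Theta(\trop_0X_\eta)$. The tropically flat locus is $(Y\setminus\Delta)^\an$ for an explicit closed subset $\Delta\subseteq Y$ which is empty or of pure codimension one.
\end{introtheorem}

\subsection{Earlier work}
Several special cases of Theorem~\ref{thm:A} with $d=0$ are known. Besides Bernstein's theorem, there is a test for two fixed complex varieties of complementary dimension which goes back to Kazarnovskii \cite{Kaz03}, see \cite[Proposition~2.5]{Est18}. Osserman and Rabinoff \cite{OR13} treat fixed varieties with bounded prevariety. For families, the closest result is Checa's recent analogue of Bernstein's second theorem for vertically parametrized systems \cite[Theorem A]{Che26}, proved with toric vector bundles. For hypersurfaces, the vanishing of $\beta_P$ is the monotonicity problem for mixed volumes solved by Bihan and Soprunov \cite{BS19}. The codimension statement is modeled on Jelonek's theorem on non-properness sets \cite{Jel93}.

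Close to Theorem~\ref{thm:C} are the realization spaces of Katz and Payne \cite{KP11} and Esterov's tropical isotopy theorem \cite[Theorem 1.10]{Est24}. The latter detects constancy of the tropical fan in a complex one-parameter family by a general projection.

Two of our tools are borrowed. The reduction to hypersurfaces by projections is due to Bieri and Groves \cite{BG84} and Hept and Theobald \cite{HT09}. Lemma~\ref{lem:mono} is the monotonicity formula for stationary varifolds \cite{All72}, which Lagerberg \cite{Lag12} brought to tropical geometry through supercurrents.

\section{Preliminaries}

In this section, we set up intersection cycles, arcs and initial families, and list the facts on tropicalization that we use.

\begin{notation}
Let $K$ be an algebraically closed field with a possibly trivial non-archimedean valuation. Let $Y=\Spec(A)$ be integral and of finite type over $K$, with generic point $\eta$, and let $T=\Spec K[x_1^\pm,\dots,x_n^\pm]$. A \emph{family} is a closed subscheme of $T\times Y$. It is \emph{flat over $P\in Y$} if it is flat over $Y$ at all points of the fiber over $P$. A point of $Y^\an$ and its underlying point of $Y$ are denoted by the same letter.

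We fix families $X_1,\dots,X_k$ whose generic fibers are non-empty and pure of codimensions $c_1,\dots,c_k$. We put $X=\bigcap_iX_i$ and $d=n-\sum_ic_i$, and assume $0\leq d<n$. If $X_i$ is flat over $P$, then $X_{i,P}$ is empty or pure of codimension~$c_i$.
\end{notation}

\subsection{Intersection cycles}
Let $W_i\subseteq T_L$ be pure of codimension $c_i$ over a field $L$. All components of $\bigcap_iW_i$ have dimension at least $d$. Let $W$ be one of dimension exactly $d$, let $B$ be the local ring of $\prod_iW_i$ along the diagonal copy of $W$, and let $\mathbf g$ be the $n(k-1)$ standard equations of the diagonal in $T^k$. The intersection multiplicity of $W$ is the Samuel multiplicity $e(\mathbf g;B)$. It satisfies
\begin{equation}\label{eq:CM}
1\leq e(\mathbf g;B)\leq\length(B/\mathbf gB).
\end{equation}
The second inequality is an equality if and only if $B$ is Cohen--Macaulay, that is, if and only if every $W_i$ is Cohen--Macaulay at the generic point of $W$; see \cite[\S7.1, \S8.2]{Ful98} and \cite[Theorem 17.11]{Mat86}.

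The \emph{intersection cycle} of the $W_i$ is $\sum_We(\mathbf g;B)[W]$, where components of excess dimension are ignored. It commutes with field extensions. We write $Z_P$ for the intersection cycle of the $X_{i,P}$ and $|Z_P|$ for its support.

\subsection{Arcs and initial families}
An \emph{arc at $P\in Y$} is a $K$-morphism $\gamma\colon\Spec\kappa[[\varpi]]\to Y$, with $\kappa$ algebraically closed, that sends the closed point to $P$ and the generic point to $\eta$. We give $F=\kappa((\varpi))$ the $\varpi$-adic valuation, which is trivial on $K$. A subscript $\gamma$ denotes base change from $K(Y)$ to $F$. For $x\in T(F)$, let $\lc(x)\in T(\kappa)$ be the vector of leading coefficients.

A Noetherian local domain that is not a field is dominated by a discrete valuation ring of its fraction field \cite[Tag 00PH]{Stacks}. By Cohen's structure theorem, a discrete valuation ring containing $K$ embeds locally and over $K$ into some $\kappa[[\varpi]]$. Hence arcs exist at every point. Moreover, $r\in K(Y)$ is integral over $\mathcal O_{Y,P}$ if and only if $\val(r_\gamma)\geq0$ for all arcs at $P$. Indeed, if $r$ is not integral, then $r^{-1}$ and $\mathfrak m_P$ lie in a common prime of $\mathcal O_{Y,P}[r^{-1}]$.

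For a cycle $Z$ on $T_F$, let $\initial_0(Z)$ be its specialization to $T_\kappa$.

\begin{lemma}\label{lem:specialize}
Let the $X_i$ be flat over $P$ and let $\gamma$ be an arc at $P$. Then $\initial_0((Z_\eta)_\gamma)=(Z_P)_\kappa+R_\gamma$, where $R_\gamma$ is effective and shares no component with $(Z_P)_\kappa$.
\end{lemma}
\begin{proof}
Pull the $X_i$ back to flat schemes over $\kappa[[\varpi]]$. Let $W$ be a component of $(Z_P)_\kappa$, and let $B$ be the local ring of the fiber product of these schemes along the diagonal copy of $W$. Then $B$ is equidimensional and catenary, $(\varpi,\mathbf g)$ is a system of parameters, and $\varpi$ is a non-zero-divisor. The minimal primes $\mathfrak p$ of $\mathbf gB$ have $\dim B/\mathfrak p=1$ and do not contain $\varpi$. They correspond to the components of $(Z_\eta)_\gamma$ whose closure contains $W$. The associativity formula for multiplicities \cite[\S14]{Mat86} gives
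\[
e(\mathbf g;B/\varpi B)=e(\varpi,\mathbf g;B)=\sum_{\mathfrak p}e(\mathbf g;B_{\mathfrak p})\cdot\length\bigl(B/(\mathfrak p,\varpi)\bigr).
\]
So $W$ has the same coefficient in $(Z_P)_\kappa$ and in $\initial_0((Z_\eta)_\gamma)$.
\end{proof}

\begin{definition}
For $w\in\ZZ^n$ and $0\neq f=\sum c_\alpha x^\alpha\in A[x^\pm]$, let $f^w$ be the sum of the non-zero terms of $f$ for which $\langle w,\alpha\rangle$ is minimal. The \emph{initial family} of a family $V=V(I)$ is $V^w=V(f^w\mid f\in I)$. We write $V^w_P$ for $(V^w)_P$. It contains $(V_P)^w$ and can be larger.
\end{definition}

The family $V^w$ is invariant under the one-parameter subgroup $u\mapsto u^w$. It is the fiber over $u=0$ of the closure $\mathcal V\subseteq\mathbb A^1\times T\times Y$ of
\[
\{(u,u^{-w}x,y)\mid u\in\GG,\ (x,y)\in V\},
\]
which is flat over $\mathbb A^1$. So on underlying sets, taking initial families commutes with finite unions. It also commutes with products over $K$, because a fiber product of flat schemes over $\mathbb A^1$ is flat. Finally, it commutes with flat base change on $Y$.

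\begin{lemma}\label{lem:lift}
Let $V$ be a family, $P\in Y$ and $w\in\ZZ^n$.
\begin{enumerate}
\item For every arc $\gamma$ at $P$ and $\lambda\in\QQ_{>0}$, the initial degeneration $\initial_{\lambda w}(V_\gamma)$ over the valued field $\overline F$ is contained in $(V_P^w)_\kappa$.
\item Suppose that all irreducible components of $V$ dominate $Y$. Then every point $\xi\in V_P^w$ is the image of $\lc(x)$ for some arc $\gamma$ at $P$ and some $x\in V_\gamma(F)$ with $\val(x)\in\ZZ_{>0}\cdot w$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f$ be in the ideal of $V$, and let $m$ be the weight of $f^w$. Then $\varpi^{-\lambda m}f_\gamma(\varpi^{\lambda w}x)$ has integral coefficients and reduces to $(f^w)_P$.

(2) Choose a component of $\mathcal V$ through $(0,\xi)$, and a discrete valuation ring of its function field dominating the local ring at this point. We get a $\kappa[[\varpi]]$-point $(u,\tilde x,\gamma)$ of $\mathcal V$, where $\gamma$ is an arc at $P$, the point $\tilde x$ reduces to $\xi$, and $0<\val(u)<\infty$. Rescale $\varpi$ so that $u$ has leading coefficient $1$, and take $x=u^w\tilde x$.
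\end{proof}

\subsection{Tropical cycles}
A tropical $d$-cycle is a balanced weighted rational polyhedral complex of pure dimension $d$, up to refinement. We write $\Star_v$ for its star at $v$ and $\rec$ for its recession fan, both with weights. Stable intersection commutes with stars and with recession fans \cite[Theorem 5.7]{AHR16}. We use the following standard facts on an effective $d$-cycle $Z$ in a torus over a valued field; see \cite[Chapter 3]{MS15} and \cite[\S\S10--13]{Gub13}.

\begin{enumerate}
\item[(T1)] $\trop(Z)$ is an effective tropical $d$-cycle, non-zero if $Z\neq0$, and invariant under valued field extensions. Over an algebraically closed non-trivially valued field, each of its points with coordinates in the value group is the valuation of a point of $|Z|$.
\item[(T2)] $\Star_v\trop(Z)=\trop_0(\initial_vZ)$.
\item[(T3)] $\pi_*\trop(Z)=\trop(\pi_*Z)$ for every homomorphism of tori $\pi$ \cite{ST08}. We also write $\pi$ for the induced linear map.
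\item[(T4)] $\rec\trop(Z)=\trop_0(Z)$.
\item[(T5)] Let $W_1,\dots,W_k\subseteq T_L$ be pure. Let $t_1=1$, and let $t_2,\dots,t_k\in T$ have algebraically independent coordinates over $L$. Then the $t_i^{-1}W_i$ intersect properly, and $\trop_0$ of their intersection cycle is the stable intersection of the $\trop_0(W_i)$.
\end{enumerate}

To obtain (T4) with weights, note that it is clear for hypersurfaces, apply (T3), and use that a general projection to $\RR^{d+1}$ does not kill a given non-zero fan cycle. To obtain (T5), give the $t_i$ general valuations, apply \cite[Corollary 5.1.2 and \S5.2]{OP13}, and take recession fans.

We recall \cite[Definitions 2.26 and 3.1]{HR22}. A family $V$ is \emph{tropically flat} over $P\in Y^\an$ if, after a valued extension of $K$, a choice of point over $P$ and Zariski localization, its ideal has generators $f_1,\dots,f_r$ such that
\begin{itemize}
\item $\trop(V_Q)=\bigcap_j\trop V(f_{j,Q})$ as sets, for all $Q$ near $P$ in $Y^\an$;
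\item the $f_j$ are \emph{non-degenerate}: none of their non-zero coefficients vanishes at~$P$.
\end{itemize}
This is the sense in which non-degeneracy is used in \cite{HR22}.

Let $f$ be a Laurent polynomial over a valued field and $v\in\RR^n$. For large $\lambda$, the terms of $f$ that are minimal at $v+\lambda w$ are the terms of $f^w$ that are minimal at $v$. Hence, uniformly for $v$ in a compact set,
\begin{equation}\label{eq:ray}
v\in\trop V(f^w)\iff v+\lambda w\in\trop V(f)\text{ for all }\lambda\gg0.
\end{equation}

\begin{lemma}\label{lem:ray}
Let $V$ be tropically flat over $P\in Y^\an$, and let $C\subseteq\trop(V_P^w)$ be compact. Then $C+\lambda w\subseteq\trop(V_P)$ for $\lambda\gg0$.
\end{lemma}
\begin{proof}
By non-degeneracy, $(f_{j,P})^w=(f_j^w)_P$, and this polynomial vanishes on $V_P^w$. Now apply \eqref{eq:ray} to each $f_{j,P}$.
\end{proof}

\section{Densities and the degeneracy locus}

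In this section, we measure how far a tropical cycle is from being a fan. We then find the points of $Y$ at which a family tropicalizes to a fan along every arc.

\subsection{The monotonicity formula}
For a maximal cell $\sigma$ of a tropical $d$-cycle $\Sigma$, let $m_\sigma$ be its weight and $L_\sigma$ the linear space parallel to it. Let $\theta_\sigma$ be $m_\sigma$ times the Euclidean covolume of $L_\sigma\cap\ZZ^n$ in $L_\sigma$, and let $h_\sigma$ be the distance from the origin to the affine span of $\sigma$. Let $\mu_\Sigma$ be the measure which is $\theta_\sigma$ times Euclidean volume on each $\sigma$. Write $B_r\subseteq\RR^n$ for the ball of radius $r$ around $0$, and $\omega_d$ for the volume of the unit $d$-ball.

\begin{definition}\label{def:density}
The \emph{density} of an effective fan cycle $\Sigma$ is $\Theta(\Sigma)=\mu_\Sigma(B_1)/\omega_d$. For an algebraic cycle $Z$ we put $\Theta(Z)=\Theta(\trop_0Z)$. The \emph{excess} of an effective tropical cycle is
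\[
\Exc(\Sigma)=\frac1{\omega_d}\sum_{h_\sigma>0}\theta_\sigma h_\sigma^2\int_\sigma\frac{dx}{|x|^{d+2}} .
\]
\end{definition}

The density is additive, and positive on non-zero effective cycles. For $d=0$, it is the degree, and the excess is the weighted number of points other than the origin. The density of a plane curve is half the perimeter of its Newton polygon.

\begin{lemma}\label{lem:mono}
Every effective tropical $d$-cycle satisfies
\[
\Theta(\rec\Sigma)=\Theta(\Star_0\Sigma)+\Exc(\Sigma).
\]
The excess vanishes if and only if all $h_\sigma$ vanish, and if and only if $\Sigma$ is a fan cycle. In that case $\Star_0\Sigma=\Sigma=\rec\Sigma$.
\end{lemma}
\begin{proof}
The case $d=0$ is clear, so let $d>0$. For a facet $\tau$ of $\sigma$, let $\nu_{\sigma,\tau}\in L_\sigma$ be the outer unit normal. Projecting the balancing condition at $\tau$ to $L_\tau^\perp$ gives $\sum_{\sigma\supset\tau}\theta_\sigma\nu_{\sigma,\tau}=0$. So if we apply the divergence theorem on all maximal cells, with weights $\theta_\sigma$, the fluxes through their facets cancel.

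The vector field $x$ has tangential divergence $d$, so its flux through $\partial B_r$ is $d\,\mu_\Sigma(B_r)$. The field $x/|x|^d$ therefore has flux $d\,\mu_\Sigma(B_r)/r^d$, and its tangential divergence on $\sigma$ is $d\,h_\sigma^2/|x|^{d+2}$. For general $0<r<R$ we obtain
\[
\frac{\mu_\Sigma(B_R)}{R^d}-\frac{\mu_\Sigma(B_r)}{r^d}=\sum_\sigma\theta_\sigma h_\sigma^2\int_{\sigma\cap(B_R\setminus B_r)}\frac{dx}{|x|^{d+2}} .
\]
Letting $r\to0$ and $R\to\infty$ proves the formula.

Suppose that all $h_\sigma$ vanish, and let $\tau$ be a $(d-1)$-cell whose affine span misses $0$. All maximal cells containing $\tau$ lie in the linear span of $\tau$. By balancing there are two of them, with equal weights. So the weight is constant along a general open ray in each $L_\sigma$, and $\Sigma$ is a fan cycle. The converse is clear.
\end{proof}

\subsection{The degeneracy locus}
Let $V$ be a family whose irreducible components all dominate $Y$ and whose generic fiber is pure of dimension $d$. For a homomorphism $\pi\colon T\to\GG^{d+1}$, let the \emph{eliminant}
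\[
E_\pi=\sum_\alpha c_\alpha z^\alpha\in K(Y)[z_0^\pm,\dots,z_d^\pm]
\]
be an equation of the divisor $\pi_*[V_\eta]$. A \emph{vertex coefficient} is a coefficient $c_v$ at a vertex $v$ of the Newton polytope. We call the quotients $c_\alpha/c_v$, with $\alpha$ arbitrary and $v$ a vertex, the \emph{ratios} of $E_\pi$.

\begin{proposition}\label{prop:degeneracy}
For $P\in Y$, the following are equivalent:
\begin{enumerate}
\item $\dim V_P^w\leq d$ for all $w\in\ZZ^n$;
\item $\dim V_P^w\leq d$ for all $w\neq0$;
\item $\trop(V_\gamma)$ is a fan cycle for every arc $\gamma$ at $P$;
\item for every $\pi$, the ratios of $E_\pi$ are integral over $\mathcal O_{Y,P}$;
\item the same holds for the $\binom n{d+1}$ coordinate projections.
\end{enumerate}
The set $\Delta(V)$ of points at which they fail is closed, and it is empty or of pure codimension one.
\end{proposition}

We call $\Delta(V)$ the \emph{degeneracy locus} of $V$.

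\begin{proof}
The implications (1)$\Rightarrow$(2) and (4)$\Rightarrow$(5) are trivial. We will use that a tropical hypersurface is a fan if and only if every vertex coefficient has minimal valuation among all coefficients. Indeed, each vertex is minimal on a region of the complement, and for a fan the closures of all regions contain $0$. Conversely, under this condition the tropical polynomial is a constant plus a support function.

(2)$\Rightarrow$(3). Suppose that $h_\sigma>0$ for a maximal cell $\sigma$ of $\trop(V_\gamma)$. Choose a rational point $\lambda w$ in its relative interior, with $\lambda>0$ and $w\in\ZZ^n$. Then $w\notin L_\sigma$. By (T2) and Lemma~\ref{lem:lift}(1), the set $\trop_0(V_P^w)$ contains $L_\sigma$. It is invariant under $\RR w$, so it has dimension at least $d+1$, contrary to (2).

(3)$\Rightarrow$(4). By (T3), $\trop V(E_{\pi,\gamma})$ is a fan for every arc at $P$. So the ratios have non-negative valuation along all these arcs, and they are integral.

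(5)$\Rightarrow$(3). If $h_\sigma>0$, then the linear span of $\sigma$ has dimension $d+1$, and some coordinate projection $\pi$ is injective on it. By (T3), $\trop V(E_{\pi,\gamma})$ contains the $d$-dimensional polyhedron $\pi(\sigma)$, whose affine span misses $0$. So it is not a fan, and some ratio has negative valuation.

(4)$\Rightarrow$(1). Suppose that $V_P^w$ has an irreducible component $W$ with $\dim W>d$, and let $\xi$ be its generic point. A general $\pi$ is injective on the span of each cone of $\trop_0(V_\eta)$ and surjective on the span of a maximal cone of $\trop_0(W)$. Then $E_\pi\circ\pi$ vanishes on $V_\eta$, and $\pi|_W$ is dominant.

Scale $E_\pi$ so that one vertex coefficient is $1$. Then all coefficients, and the inverses of all vertex coefficients, are integral over $\mathcal O_{Y,P}$. Choose $\gamma$ and $x$ for $\xi$ as in Lemma~\ref{lem:lift}(2). The coefficients of $E_{\pi,\gamma}$ lie in $\kappa[[\varpi]]$, their residues are algebraic over $k(P)$, and the residues at vertices are non-zero. Taking leading terms in $E_{\pi,\gamma}(\pi(x))=0$, we see that the reduction of $E_{\pi,\gamma}^{\pi(w)}$ vanishes at $\pi(\lc x)$. This reduction is non-zero, since every face has a vertex, and its coefficients are algebraic over $k(P)$. But $\pi(\xi)$ is the generic point of $\GG^{d+1}$ over $k(P)$, a contradiction.

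By (5), $\Delta(V)$ is the image of the polar divisors of finitely many rational functions on the normalization of $Y$. This gives the last claim.
\end{proof}

\section{Intersection cycles and generic root counts}

In this section, we prove Theorems~\ref{thm:A} and~\ref{thm:B}. We first compare $Z_P$ with $Z_\eta$, and then apply the comparison over a larger parameter space whose generic cycle tropicalizes to $\Pi_\eta$.

\subsection{The criterion}

\begin{proposition}\label{prop:semi}
Let the $X_i$ be flat over $P$. For every arc $\gamma$ at $P$,
\begin{equation}\label{eq:defect}
\Theta(Z_\eta)=\Theta(Z_P)+\Theta(R_\gamma)+\Exc\bigl(\trop((Z_\eta)_\gamma)\bigr).
\end{equation}
Let $V$ be the closure of $|Z_\eta|$ in $T\times Y$. The following are equivalent:
\begin{enumerate}
\item $\trop_0(Z_P)=\trop_0(Z_\eta)$;
\item $\Theta(Z_P)=\Theta(Z_\eta)$;
\item $P\notin\Delta(V)$ and $V_P\subseteq|Z_P|$.
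\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Sigma_\gamma=\trop((Z_\eta)_\gamma)$. Then $\rec\Sigma_\gamma=\trop_0(Z_\eta)$ by (T4), and $\Star_0\Sigma_\gamma=\trop_0(Z_P)+\trop_0(R_\gamma)$ by (T2) and Lemma~\ref{lem:specialize}. So \eqref{eq:defect} is Lemma~\ref{lem:mono}.

Clearly (1) implies (2). If (2) holds, then $R_\gamma=0$ and $\Sigma_\gamma$ is a fan cycle for every arc at $P$. Hence $P\notin\Delta(V)$. By Lemma~\ref{lem:lift}(2) with $w=0$, each point of $V_P$ is the image of a point of some $\initial_0(V_\gamma)$, so it lies in $|Z_P|$.

If (3) holds, then $\Sigma_\gamma$ is a fan cycle. The $d$-cycle $R_\gamma$ is supported in $|Z_P|_\kappa$ and shares no component with it, so $R_\gamma=0$. Therefore $\trop_0(Z_P)=\Star_0\Sigma_\gamma=\rec\Sigma_\gamma=\trop_0(Z_\eta)$.
\end{proof}

\begin{definition}
Consider the tuples $(C_1,\dots,C_k)$ in which $C_i$ is an irreducible component of $X_i$ dominating $Y$. Such a tuple is \emph{essential} if the stable intersection of the $\trop_0(C_{i,\eta})$ is non-zero. For $w\in\ZZ^n$ and $P\in Y$, put
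\[
\cE_P^w=\bigcup_{(C_1,\dots,C_k)\text{ essential}}\ \bigcap_{i=1}^kC_{i,P}^w .
\]
\end{definition}

If the $X_i$ are irreducible and $\Pi_\eta\neq0$, then $\cE_P^w=\bigcap_iX_{i,P}^w$ as sets. Inessential tuples have to be discarded. For instance, two copies of $V(x-1)\subseteq\GG^2$ have $Z_P=0=\Pi_\eta$, although their initial system for $w=(0,1)$ has solutions.

\begin{theorem}\label{thm:main}
Let the $X_i$ be flat over $P\in Y$. Then
\begin{equation}\label{eq:chain}
\Theta(Z_P)\leq\Theta(Z_\eta)\leq\Theta(\Pi_\eta)\qquad\text{and}\qquad\Theta(Z_P)\leq\Theta(\Pi_P)\leq\Theta(\Pi_\eta),
\end{equation}
and the following are equivalent:
\begin{enumerate}
\item $\trop_0(Z_P)=\Pi_\eta$;
\item $\Theta(Z_P)=\Theta(\Pi_\eta)$;
\item $\dim\cE_P^w\leq d$ for all $w\neq0$, and $\cE_P^0\subseteq|Z_P|$.
\end{enumerate}
They imply $\trop_0(Z_\eta)=\Pi_P=\Pi_\eta$. The inclusion in \textup{(3)} can be omitted if $\dim X_P\leq d$ or if all tuples are essential.
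\end{theorem}
\begin{proof}
We give each family its own copy of the parameters and translate it. Let $S=Y^k\times T^{k-1}$, with coordinates $(y_1,\dots,y_k,t_2,\dots,t_k)$. Put $t_1=1$ and
\[
X_i'=\{(x,y,t)\mid(t_ix,y_i)\in X_i\}\subseteq T\times S.
\]
The scheme $S$ is integral because $K$ is algebraically closed. Let $s\in S$ be the image of $P$ under $y\mapsto(y,\dots,y,1,\dots,1)$. The $X_i'$ are flat over $s$, with fibers $X_{i,P}$. By (T5), their generic fibers meet properly, in a cycle whose tropical fan is $\Pi_\eta$. Let $V$ be the closure of its support.

The isomorphism $T\times S\to(T\times Y)^k$, $(x,y,t)\mapsto(t_ix,y_i)_i$, identifies $\bigcap_iX_i'$ with $\prod_iX_i$. The irreducible components of this product are the products of components of the $X_i$. By (T5), those that dominate $S$ are the products over essential tuples, so $V$ is their union. The action of $u^w$ on $x$ becomes the diagonal action on the $k$ factors. Since initial families commute with unions and products,
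\begin{equation}\label{eq:VE}
V_s^w=\cE_P^w\quad\text{as sets, for all }w.
\end{equation}
Propositions~\ref{prop:semi} and~\ref{prop:degeneracy} now give $\Theta(Z_P)\leq\Theta(\Pi_\eta)$ and the equivalence of (1), (2) and (3).

The first inequality in \eqref{eq:chain} is \eqref{eq:defect}. The other three are instances of the inequality just proved. For the second, take the point $\eta$. For the third, take the fibers $X_{i,P}$ as constant families over $\overline{k(P)}$; it is trivial if one of them is empty. For the fourth, take the \emph{translated families} $t_i^{-1}X_i$ over $Y\times T^{k-1}$ at the generic point $P'$ of $\{P\}\times T^{k-1}$, where the intersection cycle has tropical fan $\Pi_P$ by (T5). If (2) holds, all four inequalities are equalities. The implication (2)$\Rightarrow$(1) at $\eta$ and at $P'$ then gives $\trop_0(Z_\eta)=\Pi_\eta=\Pi_P$.

If $\dim X_P\leq d$, then $\cE_P^0\subseteq X_P=|Z_P|$. If all tuples are essential, then $X_P=\cE_P^0$, because by flatness every point of $X_{i,P}$ lies on a component dominating $Y$. In this case the first part of (3) implies $\dim X_P\leq d$, by \eqref{eq:VE} and Proposition~\ref{prop:degeneracy}.
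\end{proof}

Together with the next corollary, this proves Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:pure}
Suppose that the $X_i$ are flat over $Y$ and that all tuples are essential. Then the set of $P$ with $\trop_0(Z_P)\neq\Pi_\eta$ is closed, and it is empty, all of $Y$, or of pure codimension one.
\end{corollary}
\begin{proof}
Let $V\cong X_1\times_Y\dots\times_YX_k$ be the intersection of the translated families over $Y\times T^{k-1}$. It is flat over $Y$, so all its components dominate $Y$. The geometric components of each $C_{i,\eta}$ are conjugate, hence have the same tropical fan. By (T5) and the hypothesis, every component of $V$ therefore dominates $Y\times T^{k-1}$.

If $(P,1)\notin\Delta(V)$, then $V_{(P,1)}=X_P$ has dimension at most $d$, so it equals $|Z_P|$. By Proposition~\ref{prop:semi}, the set in question is thus $\Delta(V)\cap(Y\times\{1\})$. Now $\Delta(V)$ is empty or of pure codimension one, and $Y\times\{1\}$ is cut out by $n(k-1)$ equations. By Krull's theorem, each component of the intersection has dimension at least $\dim Y-1$.
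\end{proof}

\subsection{An exact formula for the generic root count}
From here to the end of the section, let $d=0$. For $w\neq0$, the set $\cE_P^w$ is invariant under a one-parameter subgroup, so $\dim\cE_P^w\leq0$ means that it is empty. Put $N(P)=\deg\Pi_P$. By (T4), $N(P)=\prod_i\trop(X_{i,P})$ for any valuation on $k(P)$.

\begin{definition}\label{def:terms}
Let $X$ be generically finite.
\begin{itemize}
\item Put $\chi=\ell_{X,\eta}-\deg Z_\eta$.
\item Let $\tau_2,\dots,\tau_k$ be $n$-tuples of independent transcendentals over $K(Y)$. Put $t_1=1$ and $t_i=1+\varpi\tau_i$ coordinatewise for $i\geq2$. Let $\delta$ be the number of points of $\bigcap_it_i^{-1}X_{i,\eta}$ with non-zero $\varpi$-adic valuation, counted with intersection multiplicities.
\item Let the $X_i$ be flat over $P$, and let $\gamma$ be an arc at $P$. Let $\beta_P$ be the weighted number of non-zero points in the stable intersection of the $\trop(X_{i,\gamma})$.
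\end{itemize}
\end{definition}

\begin{theorem}\label{thm:count}
Let $X$ be generically finite. The integers $\chi,\delta,\beta_P$ are non-negative, and
\[
\ell_{X,\eta}=N(\eta)-\delta+\chi,\qquad N(\eta)=N(P)+\beta_P ,
\]
where the second identity holds whenever the $X_i$ are flat over $P$. In particular, $\ell_{X,\eta}=N(P)$ if and only if $\beta_P+\chi=\delta$. Moreover:
\begin{enumerate}
\item $\chi=0$ if and only if every $X_{i,\eta}$ is Cohen--Macaulay at the points of $X_\eta$.
\item $\delta=0$ if and only if there is a point $Q\in Y$ with $\cE_Q^w=\emptyset$ for all $w\neq0$. These points form an open subset of $Y$.
\item $\beta_P=0$ if and only if, for every essential tuple and every $w\neq0$, general translates of the fans $\trop_0(C_{1,P}^w),\dots,\trop_0(C_{k,P}^w)$ have no common point.
\end{enumerate}
\end{theorem}
\begin{proof}
The claims on $\chi$ follow from \eqref{eq:CM}.

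The $t_i$ of Definition~\ref{def:terms} define an arc of $Y\times T^{k-1}$ at $(\eta,1)$, and the translated families are flat over this point. Apply \eqref{eq:defect} to them. The cycle $R_\gamma$ vanishes, since it is supported in $X_\eta=|Z_\eta|$, and the excess is $\delta$. So $N(\eta)=\deg Z_\eta+\delta$, which is the first identity. By Theorem~\ref{thm:main} at $\eta$, we have $\delta=0$ if and only if $\cE_\eta^w=\emptyset$ for all $w\neq0$. The identification \eqref{eq:VE} does not use flatness. It shows that the points $Q$ in (2) form the preimage of the open set $S\setminus\Delta(V)$. An open subset of $Y$ is non-empty if and only if it contains $\eta$, which proves (2).

By flatness, (T2) and (T4), the cycle $\trop(X_{i,\gamma})$ has star $\trop_0(X_{i,P})$ at the origin and recession fan $\trop_0(X_{i,\eta})$. So the stable intersection has degree $N(\eta)$, and multiplicity $N(P)$ at the origin. This is the second identity.

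For (3), apply Theorem~\ref{thm:main} to the translated families at $P'$. There the intersection is finite and its cycle has degree $N(P)$. Hence $\beta_P=0$ if and only if $\bigcap_it_i^{-1}C_{i,P}^w=\emptyset$ for generic $t$, all essential tuples and all $w\neq0$. Applying (T5) to the irreducible components of the $C_{i,P}^w$ turns this into the stated condition.
\end{proof}

The terms can cancel. For $1+x+ay$ and $2+x+ay$, at the point $P$ given by $a=0$, we have $\ell_{X,\eta}=N(P)=0$ and $\beta_P=\delta=1$.

\subsection{Comparison with the theorem of Helminck and Ren}

\begin{corollary}\label{cor:HR}
Let $P\in Y^\an$ satisfy $\bigcap_iX_{i,P}^w=\emptyset$ for all $w\neq0$. Then $X$ is generically finite and $\ell_{X,\eta}=N(\eta)+\chi$. If the $X_i$ are flat over $P$, then also $N(\eta)=\prod_i\trop(X_{i,P})$. The hypothesis holds if the $X_i$ are tropically flat over $P$ and $\bigcap_i\trop(X_{i,P})$ is bounded.
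\end{corollary}
\begin{proof}
Suppose that $X_\eta$ is infinite, and let $\gamma$ be an arc at $P$. Then $\trop(X_\gamma)$ contains a non-zero rational point $\lambda w$, and $X_P^w\neq\emptyset$ by Lemma~\ref{lem:lift}(1). This is impossible, as $X_P^w\subseteq\bigcap_iX_{i,P}^w$. Similarly $X_P$ is finite, since $(X_P)^w\subseteq X_P^w$. The two formulas now follow from Theorems~\ref{thm:count} and~\ref{thm:main}.

For the last claim, let $v$ lie in the tropicalization of $\bigcap_iX_{i,P}^w$. By Lemma~\ref{lem:ray}, the prevariety contains $v+\lambda w$ for all large $\lambda$, so $w=0$.
\end{proof}

\begin{example}\label{ex:nonflat}
Flatness cannot simply be dropped from the second formula, nor from \cite[Theorem 4.5]{HR22}, because tropical flatness controls supports but not weights. Let $K=\CC\{\!\{t\}\!\}$, $A=K[a]$ and $k=n=1$. Let $X_1$ be defined by
\[
(x-1)^2\qquad\text{and}\qquad(x-1)(x-1+a).
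\]
These generators are non-degenerate at the point $P$ given by $a=0$, and form a tropical basis for $|a|<1$. The generic fiber is one reduced point, but $\trop(X_{1,P})$ has weight~$2$. Every family becomes flat after a blow-up of $Y$ and passage to the strict transform \cite{RG71}, and this does not change the generic fiber.
\end{example}

Next we show that no condition on the tropicalizations alone can improve on boundedness. The forward implication below is due to Osserman and Rabinoff \cite[Corollary 6.13]{OR13}.

\begin{corollary}\label{cor:sharp}
Let $K$ be non-trivially valued, let $Y=\Spec K$, and suppose that all tuples are essential. Then $\bigcap_i\trop(X_i)$ is bounded if and only if the intersection cycle of $t_1X_1,\dots,t_kX_k$ has degree $\prod_i\trop(X_i)$ for all $t_i\in T(K)$ with $\val(t_i)=0$.
\end{corollary}
\begin{proof}
These translations do not change the tropicalizations, and a family over a point is tropically flat. So the forward implication follows from Corollary~\ref{cor:HR} and Theorem~\ref{thm:main}.

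An unbounded prevariety contains a ray $v+\RR_{\geq0}w$ with $v\in\val(T(K))$ and $0\neq w\in\ZZ^n$. By \eqref{eq:ray}, $v\in\trop V(f^w)$ for every non-zero $f$ in the ideal of $X_i$. These $f^w$ are the non-zero homogeneous elements of the graded ideal of $X_i^w$. If some element of that ideal had a unique minimal term at $v$, so would one of its homogeneous parts. Hence $v\in\trop(X_i^w)$. Choose $\xi_i\in X_i^w(K)$ of valuation $v$, and put $t_i=\xi_1/\xi_i$. Then $\xi_1\in\bigcap_i(t_iX_i)^w$, and the degree drops by Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
The tropically rectifiable systems of \cite[Section 5]{HR22} include the vertically and the horizontally parametrized ones. Their modification is an intersection $\widehat X_{\mathrm{lin}}\cap\widehat X_{\mathrm{nlin}}$ whose generic root count is $N(\eta)$ by \cite[Theorem 5.6]{HR22}. Assume that this number is positive. Over the locus where the linear equations have full rank, both families are smooth and irreducible, so Theorem~\ref{thm:A} applies. A parameter $P$ in this locus yields the generic number of isolated roots if and only if $\widehat X^w_{\mathrm{lin},P}\cap\widehat X^w_{\mathrm{nlin},P}=\emptyset$ for all $w\neq0$. The exceptional parameters, if there are any, form a hypersurface.
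\end{example}

\section{The tropically flat locus}

In this section, we prove Theorem~\ref{thm:C}. We take $k=1$, so that $X=X_1$ is generically pure of dimension $d<n$. The main work is to build a non-degenerate tropical basis from eliminants.

\begin{theorem}\label{thm:flat}
Let $X$ be flat over $Y$. For $P\in Y^\an$, the following are equivalent:
\begin{enumerate}
\item $X$ is tropically flat over $P$;
\item $\trop_0(X_P)=\trop_0(X_\eta)$;
\item $\Theta(X_P)=\Theta(X_\eta)$;
\item $P\notin\Delta(X)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:semi} gives the equivalence of (2), (3) and (4). If (4) fails, then some $\trop(X_P^w)$ contains a polytope of dimension $d+1$. No translate of it fits into $\trop(X_P)$, so (1) fails by Lemma~\ref{lem:ray}.

Now assume (4). After extending $K$, we may assume that $K$ is complete and non-trivially valued, and that $P$ is a $K$-point. After shrinking $Y$, we may assume that $\Delta(X)=\emptyset$. Let $\widetilde Y=\Spec\widetilde A$ be the normalization of $Y$. Call a surjection $\pi\colon T\to\GG^{d+1}$ \emph{admissible} if it is injective on the span of each cone of $\trop_0(X_\eta)$. By Proposition~\ref{prop:degeneracy}, we can scale $E_\pi$ so that its coefficients lie in $\widetilde A$ and its vertex coefficients are units.

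\smallskip\noindent\emph{Step 1: if $\pi$ is admissible and $\widetilde Q\in\widetilde Y$ lies over $Q$, then $V(E_{\pi,\widetilde Q})=\pi(X_Q)$ on geometric points.}
By base change we may take $Y=\widetilde Y$ in this step. The polynomial $E_\pi\circ\pi$ vanishes on $X_\eta$, which is dense in $X$ by flatness. This gives one inclusion.

For the other, let $\gamma$ be an arc at $Q$. A zero $\bar z$ of $E_{\pi,Q}$ over $\kappa$ lifts to a zero $z$ of $E_{\pi,\gamma}$ over $\overline F$ with $\val(z)=0$. Since $\ker\pi$ meets $\trop_0(X_\eta)$ only in $0$, the valuative criterion shows that $\pi$ is proper on $X_\gamma$. So $z=\pi(x)$ for some $x\in X_\gamma(\overline F)$. Now $\val(x)$ lies in $\ker\pi$ and in the fan $\trop(X_\gamma)=\trop_0(X_\eta)$. Hence $\val(x)=0$, and $x$ reduces to a point of $X_Q$ over $\bar z$.

\smallskip\noindent\emph{Step 2: $\pi(\trop X_Q)=\pi(\trop X_P)$ for $Q$ near $P$.}
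Suppose that the vertex coefficients of a polynomial $g$ do not vanish at some $K$-point. Near this point, the coefficients that do not vanish there have constant absolute value. The others are smaller than all vertex coefficients, so their terms are never minimal. Thus $\trop V(g_Q)$ is constant near the point.

Apply this to $E_\pi$ at the finitely many points of $\widetilde Y$ over $P$. The map $\widetilde Y^\an\to Y^\an$ is finite, hence closed \cite[\S\S3.3--3.4]{Ber90}. So the claim follows from Step~1.

\smallskip\noindent\emph{Step 3: descent to $A$.}
Choose $b_1,\dots,b_r\in\widetilde A$ lifting a basis of $\widetilde A/\mathfrak m_P\widetilde A$. After shrinking $Y$, they generate $\widetilde A$ as an $A$-module. Represent multiplication by the coefficient $c_\alpha$ of $E_\pi$ by a matrix $M_\alpha\in A^{r\times r}$, and put
\[
D_\pi=\det\Bigl(\sum_\alpha M_\alpha z^\alpha\Bigr)\in A[z^\pm].
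\]
Since $E_\pi$ is an eigenvalue of this matrix, it divides $D_\pi$ in $\widetilde A[z^\pm]$. So $D_\pi\circ\pi$ vanishes on $X$.

The specialization $D_{\pi,P}$ is a product of $r$ factors $E_{\pi,\widetilde P}$, with $\widetilde P$ over $P$. Its Newton polytope is thus $r$ times that of $E_\pi$, and this polytope contains the support of $D_\pi$. Hence the vertex coefficients of $D_\pi$ do not vanish at $P$. By Steps 1 and 2, $\trop V(D_{\pi,Q})=\pi(\trop X_P)$ for $Q$ near $P$.

\smallskip\noindent\emph{Step 4: a local tropical basis.}
Let $\Sigma=\trop(X_P)$ have $M$ maximal cells. Choose more than $M(n-d-1)$ general admissible projections $\pi_0,\pi_1,\dots$. For each maximal cell $\sigma$, they are injective on $L_\sigma$, and any $n-d$ of the hyperplanes $(\ker\pi_j+L_\sigma)/L_\sigma\subseteq\RR^n/L_\sigma$ meet only in $0$. If $u\notin\Sigma$ and $\pi_j(u)\in\pi_j(\sigma)$, then $u-\sigma$ defines a non-zero class in the $j$-th hyperplane. This happens for at most $n-d-1$ indices $j$ per cell. Therefore $\Sigma=\bigcap_j\pi_j^{-1}\pi_j(\Sigma)$.

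By Step~2, $\trop(X_Q)\subseteq\Sigma$ for $Q$ near $P$, and the two sets have the same image under $\pi_0$. A general $\pi_0$ separates the distinct affine spans of the maximal cells, so it is one-to-one over a dense subset of $\pi_0(\Sigma)$. Hence $\trop(X_Q)=\Sigma$.

Let $G_j$ be a power of $D_{\pi_j}\circ\pi_j$ that lies in the ideal $I$ of $X$. Its vertex coefficients do not vanish at $P$, and $\bigcap_j\trop V(G_{j,Q})=\trop(X_Q)$ for $Q$ near $P$.

\smallskip\noindent\emph{Step 5: non-degeneracy.}
Let $G$ be one of the $G_j$, and let $\Lambda$ be its Newton polytope. By Carath\'eodory's theorem, every lattice point of $(n+1)\Lambda$ is the sum of a vertex of $\Lambda$ and a lattice point of $n\Lambda$. Let $C\subseteq\ZZ^n$ be finite, and let $h\in K[x^\pm]$ be general with support $(n\Lambda\cap\ZZ^n)+C$. Then $Gh$ is supported in $C'=((n+1)\Lambda\cap\ZZ^n)+C$. The coefficient of $G_Ph$ at each point of $C'$ is a non-zero linear form in the coefficients of $h$. So $Gh$ is non-degenerate at $P$. So is $f+Gh$, for any given $f\in A[x^\pm]$ supported in $C'$.

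A general $h$ can be found with any prescribed valuations of its coefficients. Hence we can choose $h_0,\dots,h_n$ as above whose tropical hypersurfaces have no common point. Replacing each $G_j$ by the corresponding $n+1$ products $G_jh_l$ leaves the tropical prevariety unchanged at every $Q$. Finally, for each $f$ in a finite generating set of $I$, add the two elements $Gh$ and $f+Gh$, with $C$ large enough. The resulting polynomials generate $I$, are non-degenerate, and form a tropical basis near $P$. This proves (1).
\end{proof}

\begin{remark}
Every generically pure family is flat over a dense open subset of $Y$. So for such families the dense open subset of $Y^\an$ in \cite[Theorem~3.21]{HR22} can be taken to be Zariski open.

A flat family of hypersurfaces is tropically flat exactly where no \emph{vertex} coefficient vanishes. This locus can be larger than the one given in \cite[Lemma 3.2]{HR22}. For example, $f=x^2+ax+1$ over $\CC\{\!\{t\}\!\}$ is tropically flat at $a=0$, with non-degenerate basis $(x+1)f,\ (x+t)f$.
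\end{remark}

\end{document}
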